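# A short proof that prize-collecting TSP can be approximated below 1.6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blauth, Klein and Nägele gave an LP-relative 1.599-approximation for the prize-collecting traveling salesperson problem. We give a short, complete proof of their theorem, with ratio 1.59. Earlier proofs decompose the LP solution into a convex combination of trees. We construct a single tree by deleting one vertex at a time and passing its excess penalty to its nearest neighbor. Parity correction then takes four short cut estimates, and all constants can be checked by hand.

## 1. Introduction

An instance of prize-collecting TSP consists of a complete graph on a vertex set $V$, metric edge lengths $c\ge0$, a root $r$, and vertex penalties $\pi\ge0$. A *tour* is a cycle through $r$. As usual, we allow $r$ alone and a doubled edge at $r$. The *cost* of a tour is its length plus the penalties of the vertices it misses.

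Write $c(x)=\sum_e c_ex_e$, and let $\delta(S)$ be the set of edges with exactly one end in $S$. The natural relaxation minimizes
$$c(x)+\sum_{v}\pi_v(1-y_v)$$
subject to $x,y\ge0$, $y_r=1$, $x(\delta(r))\le2$, and
$$x(\delta(v))=2y_v\quad(v\ne r),\qquad x(\delta(S))\ge2y_v\quad(v\in S\subseteq V-r).\tag{1}$$
Taking $S=V-r$ shows that $y\le1$. The LP can be solved in polynomial time by the ellipsoid method, using minimum cuts for separation.

**Theorem.** *There is a deterministic polynomial-time algorithm that returns a tour of cost at most $1.59$ times the LP optimum.*

This implies the main theorem of Blauth, Klein and Nägele [BKN, Theorem 1], which is the same statement with $1.599$.

### Previous results

The first constant ratio was $2.5$ [BGSW]. It was improved to $2$ [GW], to about $1.979$ [ABHK], to $1.915$ [G], to $1.774$ [BN], and to $1.599$ [BKN]. The best ratio we know of is Li's $1.55576$ [Li]. We do not improve that ratio. Our contribution is a simpler proof of a ratio below $1.6$.

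Both earlier proofs of such a ratio begin by computing a distribution over trees with prescribed vertex marginals and bounded edge marginals. This decomposition, proved in [BN, BKN], descends from [BFJ]. Its construction computes a sequence of splitting-off operations and then undoes them while maintaining a weighted family of trees. The trees are then pruned at a threshold and completed to tours.

To reach $1.599$, [BKN] randomizes two thresholds and evaluates the resulting bound by computer. The simplest previous analysis we know is Li's elementary one, which gives $1.56$. It takes the decomposition as a black box. Its parity-correction vector contains an integral over auxiliary thresholds, each with its own potential function and its own set of auxiliary edges.

### What is new

1. **One tree replaces the decomposition.** We bound the expected tour cost by an expression that is linear in the edges and vertices of the unpruned tree. It therefore suffices to find one good tree for modified lengths and penalties. Lemma 3 does this by a short induction. The algorithm computes no splitting-off operations and never looks at $x$.
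2. **One auxiliary edge set replaces Li's family.** After vertices with small $y_v$ are deleted, one potential and one edge set serve every pruning threshold. No integral and no computer calculation remain.

Pruning, deleting vertices with small $y_v$, and the form of the weights on tree edges come from [BKN]. The distance potential and the auxiliary edges come from [Li]. Random thresholds were used for this problem in [G].

The inequality in Lemma 3 is known, since it follows from the decomposition. Dezfuli, Friggstad, Post and Swamy [DFPS] obtain a directed version by cost reduction, shortcutting and cycle contraction. Our proof combines their first two operations with the elimination order of [BKN]. The new step, moving penalty to a nearest neighbor, makes both contraction and families of trees unnecessary.

## 2. Two classical tools

All trees contain $r$, but they need not span $V$. To *complete* a tree $R$, add a minimum-length perfect matching on its odd-degree vertices and shortcut an Euler tour, as in the Christofides–Serdyukov algorithm. This gives a tour on $V(R)$ in polynomial time.

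A set $S$ contains an odd number of odd-degree vertices of $R$ exactly when $|E(R)\cap\delta(S)|$ is odd. The Edmonds–Johnson description of the $T$-join polyhedron [EJ], used as in [W], therefore gives the following.

**Fact 1.** *Let $R$ be a tree. Suppose $z\ge0$ satisfies $z(\delta(S))\ge1$ for every $S\subseteq V-r$ with $|E(R)\cap\delta(S)|$ odd. Then the completion of $R$ has length at most $c(R)+c(z)$.*

Fix $y\in[0,1]^V$ with $y_r=1$. Call an edge vector $x\ge0$ *feasible on $V$* if it satisfies (1). When we delete vertices, the remaining values of $y$ stay unchanged.

The second tool is the splitting-off theorem of Lovász and Mader [Lo, M], in the following form. For completeness, the appendix gives its standard proof.

**Lemma 2 (splitting off).** *Let $x$ be feasible on $V$, let $v\ne r$, and let $\ell\ge0$ be arbitrary edge lengths. For $0\le\theta\le\min_{a\ne v}\ell_{av}$, define lengths on $V-v$ by*
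$$\ell'_{ab}=\min\{\ell_{ab},\ \ell_{av}+\ell_{vb}-\theta\}.\tag{2}$$
*Then some $x'$ feasible on $V-v$ satisfies $\ell'(x')\le\ell(x)-\theta y_v$.*

Informally, the edges at $v$ are paired into paths $a,v,b$ of total weight $y_v$, and each path is replaced by the edge $ab$.

## 3. Finding one tree

**Lemma 3.** *Let $x$ be feasible on $V$. Given $y$, lengths $\ell\ge0$ (not necessarily metric) and penalties $q\ge0$, one can find in polynomial time a tree $T$ with*
$$\ell(T)+\sum_{u\notin V(T)}q_u\ \le\ \ell(x)+\sum_u q_u(1-y_u).\tag{3}$$

*Proof.* We use induction on $|V|$. The case $V=\{r\}$ is trivial. Otherwise choose $v\ne r$ with $y_v$ smallest, choose $w\ne v$ with $\ell_{vw}$ smallest, and put
$$\theta=\min\{q_v,\ell_{vw}\}.$$
Delete $v$, use the lengths $\ell'\ge0$ from (2), and add $q_v-\theta$ to the penalty of $w$.

With $x'$ from Lemma 2 in place of $x$, the length term on the right of (3) falls by at least $\theta y_v$. Since $y_w\ge y_v$, the penalty term falls by
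$$q_v(1-y_v)-(q_v-\theta)(1-y_w)\ \ge\ \theta(1-y_v).$$
So the right side falls by at least $\theta$.

Let $T'$ be the tree that induction gives for the smaller instance. It suffices to turn $T'$ into a tree for the original instance while raising the left side by at most $\theta$. Call an edge $ab$ *discounted* if $\ell'_{ab}<\ell_{ab}$.

*Suppose $T'$ has a discounted edge.* Replace one such edge $ab$ by the path $a,v,b$. This costs $\theta$. Then remove the other discounted edges $ab$ one at a time. Each removal separates one end, say $a$, from $v$. Reconnect the tree with $av$, which costs nothing extra because
$$\ell_{av}\le\ell_{av}+\ell_{vb}-\theta=\ell'_{ab}.$$
The resulting tree spans $V(T')+v$, so the penalty does not rise.

*Suppose $T'$ has no discounted edge.* If $w\notin V(T')$ or $\theta=q_v$, keep $T'$. The penalty then rises by exactly $\theta$. Otherwise $w\in V(T')$ and $\theta=\ell_{vw}$, and we add the edge $vw$ at cost $\theta$.

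The recursion does not use $x$. It performs $O(|V|^3)$ additions, subtractions and comparisons. Neither the lengths nor the total penalty grow, so all numbers have polynomial size. ∎

## 4. Pruning and parity correction

In this section, $x$ is feasible on $V$ and **$y_v\ge 3/10$ for all $v$**. Put
$$A=\{v:y_v\ge3/5\},\qquad p(v)=\text{the $c$-distance from $v$ to $A$}.$$
Then $r\in A$, $p$ vanishes on $A$, and $|p(u)-p(v)|\le c_{uv}$. The *potential* of a tree $T$ is
$$\Phi(T)=\sum_{v\in V(T)}(\deg_T(v)-2)\,p(v).$$

For $t\in[0,1]$, the *pruned tree* $T_t$ is the union of the paths in $T$ from $r$ to the vertices of $T$ with $y_v\ge t$. Every non-root leaf of $T_t$ has $y_v\ge t$. For an edge $e$ of $T$, let $h_e$ be the largest $y_v$ among the vertices that $e$ separates from $r$ in $T$. Thus $e$ belongs to $T_t$ exactly when $h_e\ge t$.

**Lemma 4.** *For every tree $T$ and every $t\in[0,1]$, the completion of $T_t$ has length at most*
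$$\frac5{12}c(x)+\frac14\Phi(T)+\sum_{e\in E(T):\,h_e\ge t}\Bigl(2-\frac56h_e\Bigr)c_e+\frac14\sum_{e\in E(T):\,h_e<3/5}c_e.$$

*Proof.* Let $C=T_{3/5}$. For each vertex outside $A$ that has degree at least three in $C$, take a shortest edge from it to $A$. Let $M$ be the set of these edges.

Every vertex of $C$ outside $A$ has degree at least two, so $c(M)\le\Phi(C)$. Now grow $C$ into $T$ one leaf at a time. Attaching a leaf $v$ to $u$ changes the potential by $p(u)-p(v)\ge-c_{uv}$. Hence
$$c(M)\le\Phi(C)\le\Phi(T)+\sum_{e\in E(T):\,h_e<3/5}c_e.\tag{4}$$

With $\chi$ denoting incidence vectors, define $z\ge0$ by
$$12z=5x+\sum_{e\in E(T_t)}(12-10h_e)\chi^{e}+3\chi^M.$$
By (4), $c(T_t)+c(z)$ is at most the claimed bound. It remains to check the hypothesis of Fact 1.

Let $S\subseteq V-r$ be such that $D=E(T_t)\cap\delta(S)$ has odd size. We show that $12z(\delta(S))\ge12$. The term $5x$ always contributes at least $3$, because $y\ge3/10$. Each edge of $D$ contributes at least $2$ through the middle term.

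1. **$D=\{e\}$.** The part of $T_t$ beyond $e$ lies in $S$ and contains a vertex with $y_v=h_e$. So $5x$ contributes at least $10h_e$, and $e$ contributes $12-10h_e$.

2. **$|D|\ge3$ and $S$ meets $A$.** Then $5x$ contributes at least $6$, and so does $D$.

3. **$|D|\ge3$ and some $e\in D$ has $h_e<3/5$.** This edge contributes at least $6$, so the total is at least $3+6+2+2$.

4. **$|D|\ge3$, $S$ misses $A$, and $D\subseteq E(C)$.** The subtree $R=T_{\max\{t,3/5\}}$ of $C$ meets $\delta(S)$ exactly in $D$. So some vertex of $S$ has odd degree in $R$. This vertex is not in $A$, so its degree is at least three. Its edge in $M$ ends in $A$ and therefore leaves $S$. The total is at least $3+6+3$. ∎

## 5. Proof of the theorem

Put
$$\alpha=1.59,\qquad K=\alpha-\frac5{12},\qquad F(t)=\max\Bigl\{0,\ \alpha-\frac{\alpha-1}{t}\Bigr\}\quad(0<t\le1).$$
The function $F$ is continuous and rises from $0$ to $F(1)=1$, so it is a distribution function. It is chosen so that
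$$1-tF(t)\le\alpha(1-t).\tag{5}$$

**Algorithm.**

1. Compute an optimal LP solution $(x^*,y)$ and delete all vertices with $y_v<3/10$.
2. On the remaining vertices, with $p$ as in Section 4, compute the tree $T$ of Lemma 3 for
$$\ell_{uv}=Kc_{uv}+\frac{p(u)+p(v)}4,\qquad q_v=F(y_v)\pi_v+\frac{p(v)}2.$$
3. Complete $T_t$ for each $t$ among the values $y_v$, and return the cheapest tour.

All steps take polynomial time.

**The deleted vertices.** A deleted vertex costs $\pi_v\le\frac{10}{7}\pi_v(1-y_v)\le\alpha\pi_v(1-y_v)$. From now on, $V$ denotes the set of remaining vertices.

Apply Lemma 2 to each deleted vertex, with lengths $c$ and $\theta=0$. By the triangle inequality, (2) leaves the lengths unchanged. So some $x$ feasible on $V$ has $c(x)\le c(x^*)$. It suffices to show that the returned tour, as a solution on $V$, costs at most $\alpha\bigl(c(x)+\sum_{v\in V}\pi_v(1-y_v)\bigr)$.

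**The tree.** The terms involving $p$ on the left of (3) add up to $\frac14\Phi(T)+\frac12\sum_vp(v)$. By the degree equations and $p(r)=0$, those on the right add up to
$$\frac14\sum_v2y_v\,p(v)+\frac12\sum_v(1-y_v)p(v)=\frac12\sum_vp(v).$$
Thus (3) reads
$$Kc(T)+\frac14\Phi(T)+\sum_{v\notin V(T)}F(y_v)\pi_v\ \le\ Kc(x)+\sum_vF(y_v)\pi_v(1-y_v).\tag{6}$$

Draw a threshold $\tau$ with $\Pr[\tau\le t]=F(t)$. Rounding $\tau$ up to the next value $y_v$ does not change $T_\tau$, so the algorithm considers every possible $T_\tau$. It is therefore enough to bound the expected cost of the completion of $T_\tau$.

**Expected length.** Take expectations in Lemma 4. In the two sums together, an edge with $h_e=h$ receives the coefficient
$$\frac1{12}\Bigl(F(h)(24-10h)+3\cdot\mathbf 1[h<3/5]\Bigr).$$
We claim that this is at most $K=14.08/12$. The claim is clear if $F(h)=0$. Otherwise
$$F(h)(24-10h)=44.06-g(h),\qquad\text{where } g(h)=15.9\,h+\frac{14.16}{h}.$$
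Since $15.9\cdot14.16=225.144>15^2$, the AM–GM inequality gives $g(h)\ge30$. On $(0,3/5]$ the function $g$ is decreasing, so there $g(h)\ge g(3/5)=33.14>30+3$. In both ranges the coefficient is at most $14.06/12$, which proves the claim. Hence
$$\mathbb E[\text{length}]\le\frac5{12}c(x)+Kc(T)+\frac14\Phi(T).\tag{7}$$

**Expected penalty.** A vertex $v$ of $T$ is visited whenever $\tau\le y_v$. Hence
$$\mathbb E[\text{penalty}]\le\sum_v\bigl(1-F(y_v)\bigr)\pi_v+\sum_{v\notin V(T)}F(y_v)\pi_v.\tag{8}$$

Add (7) and (8), then apply (6) and (5):
$$\mathbb E[\text{cost}]\ \le\ \alpha\,c(x)+\sum_v\pi_v\bigl(1-y_vF(y_v)\bigr)\ \le\ \alpha\Bigl(c(x)+\sum_v\pi_v(1-y_v)\Bigr).$$
This proves the theorem. ∎

## Appendix: proof of Lemma 2

This is the usual uncrossing argument (see [F]). It is short here because we split fractionally and need only existence.

Let $W=V-v$. For $S\subseteq W$, put $m(S)=\max_{u\in S}y_u$, with $m(\emptyset)=0$, and
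$$f(S)=2\min\{m(S),\,m(W\setminus S)\}.$$
Then $f(S)=f(W\setminus S)$, and $f(S)=2m(S)$ if $r\notin S$. Applying (1) to $S$ or to $V\setminus S$ gives $x(\delta(S))\ge f(S)$. Moreover,
$$f(S)+f(S')\le\max\bigl\{f(S\cap S')+f(S\cup S'),\ f(S\setminus S')+f(S'\setminus S)\bigr\}.\tag{9}$$
To see this, note that complementing $S$ or $S'$ in $W$ swaps the two sums on the right. So we may assume that $r\notin S\cup S'$ and $m(S)\ge m(S')$. If $m(S\cap S')=m(S')$, the first sum equals the left side. Otherwise the second does.

Give each unordered pair $a,b\in W$ a weight $s_{ab}\ge0$, allowing $a=b$ with $\chi^{aa}=0$. Set
$$x'=x+\sum s_{ab}\bigl(\chi^{ab}-\chi^{av}-\chi^{bv}\bigr),\qquad d(S)=x'(\delta(S)).$$
Choose $s$ to maximize $\sum s_{ab}$ subject to $x'\ge0$ and $d(S)\ge f(S)$ for all $S\subseteq W$. The maximum exists, because $s=0$ is allowed and $0\le x'(\delta(v))=2y_v-2\sum s_{ab}$.

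We claim that $x'$ vanishes on $\delta(v)$. Suppose instead that $x'_{av}>0$. Call $S\subseteq W$ *tight* if $a\in S$ and $d(S)=f(S)$. For tight sets $S$ and $S'$, counting edges gives
$$d(S)+d(S')\ge d(S\cap S')+d(S\cup S'),$$
$$d(S)+d(S')\ge d(S\setminus S')+d(S'\setminus S)+2x'_{av}.$$
The second inequality shows that (9) must hold through its first sum. The first inequality then shows that $S\cup S'$ is tight.

If there is no tight set, put $b=a$. Otherwise the union $U$ of all tight sets is tight, and
$$d(W\setminus U)\ge f(W\setminus U)=f(U)=d(U).$$
So $v$ sends at least as much $x'$-weight to $W\setminus U$ as to $U$, and we can choose $b\in W\setminus U$ with $x'_{bv}>0$. Increasing $s_{ab}$ lowers $d(S)$ only for sets $S\subseteq W$ that contain both $a$ and $b$, and none of these is tight. A small increase is therefore allowed, contradicting maximality.

Thus $x'$ is supported on $W$, and $\sum s_{ab}=y_v$. The cut constraints of (1) hold on $W$ because $d\ge f$. No degree has increased, so the singleton cuts give the degree equations. Finally,
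$$\ell'(x')\le\sum_{e\subseteq W}\ell_ex_e+\sum s_{ab}(\ell_{av}+\ell_{vb}-\theta)=\ell(x)-\theta y_v,$$
where the terms with $a=b$ are nonnegative because $\theta\le\ell_{av}$. ∎
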